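# Weighted sums of spins in the SK model: the optimal Berry–Esseen rate and the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchenko proved a central limit theorem for weighted sums $\sum t_j\sigma_j$ in the Sherrington–Kirkpatrick model at sufficiently high temperature. We prove a quenched Berry–Esseen bound with the optimal rate $\sum|t_j|^3$, for every unit vector $t$, throughout the open de Almeida–Thouless (AT) region. We also identify the variance. For weights summing to zero, and for all weights when there is no external field, we show that the central limit theorem holds on the AT line and fails everywhere beyond it.

## 1. Introduction

Fix $\beta>0$ and $h\ge0$. Let $G$ be the Gibbs measure on $\{\pm1\}^N$ with weights proportional to
$$\exp\Big(\frac{\beta}{\sqrt N}\sum_{j<\ell}g_{j\ell}\sigma_j\sigma_\ell+h\sum_j\sigma_j\Big),$$
where the $g_{j\ell}$ are independent standard Gaussians. Let $Z_N$ be the partition function. We write $\langle\cdot\rangle$ for the average over independent replicas $\sigma^1,\sigma^2,\dots$ from $G$, and set
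$$\nu=\mathbb E\langle\cdot\rangle,\qquad m_j=\langle\sigma_j\rangle,\qquad R_{ab}=\sigma^a\cdot\sigma^b/N.$$
The symbols $\operatorname{Var}$ and $\operatorname{Cov}$ refer to $G$. The norm $\|\cdot\|_p$ is the $L^p$ norm over the disorder.

Let $z$ be a standard Gaussian. For $h>0$, let $q$ be the unique solution of $q=\mathbb E\tanh^2(h+\beta\sqrt q z)$. For $h=0$, let $q=0$. Put
$$\theta=\tanh(h+\beta\sqrt qz),\qquad \mu_k=\mathbb E\theta^k,\qquad \alpha=\beta^2(1-2q+\mu_4).$$
The AT line is $\{\alpha=1\}$, and the open AT region is $\{\alpha<1\}$.

For a deterministic unit vector $t\in\mathbb R^N$, define
$$X=\sum_jt_j\sigma_j,\qquad B^2=\operatorname{Var}X,\qquad \rho=\sum_j|t_j|^3,\qquad \tau=\frac1{\sqrt N}\sum_jt_j,$$
$$\Delta_N(t)=\sup_x\big|G\big(X-\langle X\rangle\le Bx\big)-\mathbb P(z\le x)\big|.$$

### Previous results

Let $S_1,S_2,\dots$ be independent copies under $G$ of $X(\sigma^1)-X(\sigma^2)$. For $k=k_1+\dots+k_n$, set
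$$\mathcal M=\Big\langle\prod_lS_l^{k_l}\Big\rangle-\langle S_1^2\rangle^{k/2}\prod_l\mathbb Ez^{k_l}.$$
Panchenko [P1] proved, for $\beta$ below a small unspecified constant, that
$$|\mathbb E\mathcal M|\le C\max_j|t_j|,\qquad \|\mathcal M\|_2\le C\max_j|t_j|^{1/2}.$$
He did not compute the variance. The closest later results known to me are the following.

- Chatterjee and Crawford [CC] proved central limit theorems for the energy and other macroscopic observables at high temperature.
- Fang, Xie and Zhao [FXZ] proved a quenched central limit theorem for the total magnetization at sufficiently small $\beta$. They allow inhomogeneous fields, which we do not. They note that the rates available from their method are unlikely to be optimal.
- For random Gaussian weights, the central limit theorem follows from overlap concentration [T, Ch, WT], and Wee and Tatikonda [WT] prove a converse. These results do not treat a prescribed direction $t$.
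- Garoni and Perez [GP] obtained the optimal rate for the magnetization of the non-disordered lattice Ising model.
- Lopatto [L] proved replica symmetry for $\alpha\le1$. Kusuoka and Nakajima [KN] proved quantitative concentration and a central limit theorem for the *overlap* when $\alpha<1$. We use both papers as inputs.

### New results

Define
$$\kappa=\mu_1-\mu_3,\qquad \Lambda=1-\alpha+2\beta^2(q-\mu_4),\qquad \gamma=\frac{2\beta^2\kappa^2}{\Lambda},$$
$$V=\sum_jt_j^2(1-m_j^2)-\gamma\tau^2,\qquad v=1-q-\gamma\tau^2.$$
Cauchy–Schwarz gives $|\tau|\le1$ and $\kappa^2\le(q-\mu_4)(1-q)$. Hence, when $\alpha<1$,
$$v\ge(1-q)(1-\alpha)/\Lambda>0.\tag{1}$$

**Theorem 1.** Suppose $\alpha<1$. There is $C=C(\beta,h)$ such that the following hold for all $N$ and all unit vectors $t$.

(a) $\|\Delta_N(t)\|_2\le C\sum_j|t_j|^3$.

(b) $\|B^2-V\|_2\le C\sum_j|t_j|^3$ and $\|V-v\|_2\le C\big(\sum_jt_j^4\big)^{1/2}$.

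(c) For $1\le p<2$, $\|\mathcal M\|_p\le C'\sum_j|t_j|^3$, where $C'=C'(\beta,h,k,p)$.

Since $\rho\le\max|t_j|$, part (c) contains the main theorem of [P1], with the absolute value now inside the expectation. For the magnetization $N^{-1/2}\sum\sigma_j$, we obtain the rate $N^{-1/2}$ and the limiting variance $1-q-\gamma$.

The rate in (a) is optimal at every scale. Suppose $t$ has $k$ entries $\pm k^{-1/2}$ and all others zero. Then $X$ lives on a lattice of span $2\rho$, so $\Delta_N(t)\ge c\min(1,\rho/B)$. Since $\mathbb EB^2\le C$, it follows that $\mathbb E\Delta_N(t)\ge c\rho$.

**Theorem 2.** Let $t=t^{(N)}$ be any sequence of unit vectors with $\max_j|t_j|\to0$. If $h>0$, assume also that $\sum_jt_j=0$. Then
$$\mathbb E\Delta_N(t)\to0\quad\Longleftrightarrow\quad\alpha\le1.$$
If $\alpha>1$, even the Kolmogorov distance from the quenched law of $X$ to the set of all Gaussian laws does not tend to zero in probability.

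The case $h>0$, $\alpha\ge1$, $\sum t_j\ne0$ is not settled here, and no rate is claimed on the AT line.

**Method.** We prove a quenched Stein identity with error $O(\rho)$ in $L^2$. This requires an annealed computation to precision $\rho^2$. The second-order cavity terms never have to be computed: a parity argument shows that they are essentially purely imaginary, while the quantity being estimated is real. A separate Fourier decay estimate avoids logarithmic losses.

## 2. Results used

**(F1) Overlap tails.** If $\alpha<1$, then for each $\epsilon>0$,
$$\nu(|R_{12}-q|\ge\epsilon)\le C_\epsilon e^{-c_\epsilon N}.$$
For $h>0$ this is the fixed-deviation estimate in [KN, §1.3 and §3]. For $h=0$ it is classical. Indeed,
$$\mathbb E\big[Z_N^2\langle 1_{|R_{12}|\ge\epsilon}\rangle\big]\le(N+1)e^{-(1-\beta^2)N\epsilon^2/2}(\mathbb EZ_N)^2,$$
and for each $\epsilon'>0$ we have $Z_N\ge e^{-\epsilon'N}\mathbb EZ_N$ outside an exponentially unlikely event, by [ALR] and Gaussian concentration.

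The next two facts are needed only for Theorem 2. Put
$$\mathcal P(x)=\mathbb E\log 2\cosh(h+\beta\sqrt xz)+\tfrac{\beta^2}4(1-x)^2.$$

**(F2) Free energy.** The quantity $N^{-1}\log Z_N$ converges in $L^1$ to a constant $F(\beta,h)$, the infimum of the Parisi functional [T]. In particular $F\le\min_{[0,1]}\mathcal P$. For each fixed trial measure, the second $h$-derivative of the Parisi functional lies in $[0,1]$; see [L, §2]. If $h>0$ and $\alpha>1$, then $F<\min\mathcal P$ [To].

**(F3) Concentration up to the line.** If $\alpha\le1$, then $\nu((R_{12}-q)^2)\to0$.

This combines three known statements. The Parisi measure is $\delta_q$, by [L] for $h>0$ and by [ALR] and continuity for $h=0$. The quantity $\nu(R_{12}^2)$ converges to the second moment of the Parisi measure [P2]. Finally, for $h>0$, the overlap is asymptotically at least the smallest point of the support of that measure [T, Chapter 14].

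We also use Talagrand's cavity formula (3), Esseen's smoothing inequality, and two classical theorems of Hoeffding, stated where needed.

## 3. The cavity formula and moment bounds

In Sections 3–7 we assume $\alpha<1$. Constants may depend on $\beta$, $h$, fixed degrees and numbers of replicas. They never depend on $N$, $t$ or the Fourier variable $u$.

Put $\eta=N^{-1/2}$ and $\delta_j=|t_j|+\eta$. Then
$$\eta\le\rho\le1,\qquad\sum_j\delta_j^2\le4,\qquad\sum_j\delta_j^3\le8\rho.\tag{2}$$

In these sections we subtract the constant $\mu_1\sum t_j$ from $X$, which does not affect Theorem 1. For replica indices $a$ and unordered pairs $e=\{a,b\}$, define
$$X_a=\sum_jt_j(\sigma_j^a-\mu_1),\qquad U_e=\eta\sum_j(\sigma_j^a\sigma_j^b-q),\qquad W_e=\sum_jt_j^2(\sigma_j^a\sigma_j^b-q).$$
Note that $V=v-\langle W_e\rangle$.

Fix a site $j$, and write $\varepsilon_a=\sigma_j^a$ and $\varepsilon_e=\varepsilon_a\varepsilon_b$. The variables
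$$X_a^-=X_a-t_j(\varepsilon_a-\mu_1),\qquad U_e^-=U_e-\eta\varepsilon_e,\qquad W_e^-=W_e-t_j^2(\varepsilon_e-q)$$
do not depend on site $j$.

For $s\in[0,1]$, define $\langle\cdot\rangle_s$ and $\nu_s$ by multiplying the couplings at site $j$ by $\sqrt s$ and adding the field $\beta\sqrt{(1-s)q}\,z$ at that site. Thus $\nu_1=\nu$. Talagrand's formula [P1, Lemma 1] states that, for a function $f$ of $n$ replicas,
$$\frac{d}{ds}\nu_s(f)=\beta^2\eta\sum_ew_e^n\,\nu_s(\varepsilon_eU_e^-f).\tag{3}$$
Here $w^n_{ab}=1$ for $a<b\le n$, $w^n_{a,n+1}=-n$ for $a\le n$, $w^n_{n+1,n+2}=n(n+1)/2$, and all other weights vanish. Since $|\eta U_e^-|\le2$, formula (3) gives $\nu_s(f)\le C\nu(f)$ for $f\ge0$.

At $s=0$, if $f^-$ does not depend on site $j$, then
$$\nu_0(\varphi(\varepsilon)f^-)=E_0[\varphi]\,\nu_0(f^-).\tag{4}$$
Under $E_0$, the $\varepsilon_a$ are conditionally independent given $\theta$, with mean $\theta$.

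### The linearized equations

Put $c_0=\mu_4-q^2$ and $c_1=q-\mu_4$. Checking the three possible sizes of $e\cap e'$ gives
$$c(e,e'):=E_0[(\varepsilon_e-q)\varepsilon_{e'}]=c_0+c_1|e\cap e'|+\beta^{-2}\alpha\,1_{e=e'}.$$

Let $\mathcal A_n$ be the finite-dimensional space of arrays $x=(x_e)$ that are invariant under permutations of the indices larger than $n$. For $x\in\mathcal A_n$, define
$$Y_a=\sum_{b\le k,\ b\ne a}x_{ab}-k\,x_{a,k+1},\qquad Y=\sum_ew_e^kx_e.$$
These do not depend on $k$, provided $k\ge n$ and, for $Y_a$, $k\ge a$. They satisfy
$$\sum_{a\le k}Y_a-kY_{k+1}=2Y.\tag{5}$$
Define a real linear map $\mathsf L$ on $\mathcal A_n$ by taking any $k\ge\max(n,a,b)$ and setting
$$(\mathsf Lx)_{ab}=\beta^2\sum_ew_e^k\,c(ab,e)\,x_e=\alpha x_{ab}+\beta^2c_1(Y_a+Y_b)+\beta^2c_0Y.\tag{6}$$

The next lemma is a form of the de Almeida–Thouless stability computation [AT].

**Lemma 3.** The map $I-\mathsf L$ is invertible on $\mathcal A_n$.

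*Proof.* Suppose $x=\mathsf Lx$. Apply the functional $Y_a$ to (6). By (5),
$$(1-\alpha)Y_a=\beta^2c_1(2Y-2Y_a)-\beta^2c_0Y,$$
that is, $\Lambda Y_a=\beta^2(2c_1-c_0)Y$. Since $\Lambda>0$, the value $Y_a$ does not depend on $a$. Then (5) gives $Y=0$, so every $Y_a$ vanishes. Finally (6) gives $(1-\alpha)x=0$. ∎

**Lemma 4.** For every $p\ge1$,
$$\nu|U_e|^p\le C_p,\qquad\nu|X_a|^p\le C_p,\qquad(\nu|W_e|^p)^{1/p}\le C_p\Big(\sum_jt_j^4\Big)^{1/2}\le C_p\rho^{2/3}.$$

*Proof.* We use Talagrand's bootstrap. It suffices to treat even $p$.

Let $f=U_{12}^{p-1}$ and $x_e=\nu(U_ef)$. By symmetry between sites, $x_e=\eta^{-1}\nu((\varepsilon_e-q)f)$. Replacing $f$ here by $f^-=(U_{12}^-)^{p-1}$ costs $O(1+\nu U_{12}^{p-2})$. A Taylor expansion in $s$, using (3), (4) and Hölder's inequality, gives
$$\eta^{-1}\nu((\varepsilon_e-q)f^-)=\beta^2\sum_{e'}w_{e'}^kc(e,e')\nu_0(U_{e'}^-f^-)+O\big(\eta+\eta\,\nu|U_{12}|^{p+1}\big).$$
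Replacing $\nu_0(U_{e'}^-f^-)$ by $x_{e'}$ costs an error of the same order. Lemma 3 now yields
$$\nu U_{12}^p=x_{12}\le C\big(1+\nu U_{12}^{p-2}+\eta\,\nu|U_{12}|^{p+1}\big).$$
By (F1), $\eta\,\nu|U_{12}|^{p+1}\le\epsilon\,\nu U_{12}^p+C_{\epsilon,p}$. Choose $\epsilon$ small and induct on $p$ to get the first bound.

Next let $T=\sum_ja_j\varphi_j$, where $a$ is a unit vector and either $\varphi_j=\sigma_j^1-\mu_1$ for all $j$ or $\varphi_j=\sigma_j^1\sigma_j^2-q$ for all $j$. With $T^-=T-a_j\varphi_j$, we have $\nu_0(\varphi_j(T^-)^{p-1})=0$. Hence (3), Hölder's inequality and the first bound give
$$|\nu(\varphi_jT^{p-1})|\le C(|a_j|+\eta)(1+\nu T^p)^{1-1/p}.$$
Multiplying by $|a_j|$ and summing gives $\nu T^p\le C(1+\nu T^p)^{1-1/p}$. So $\nu T^p\le C$, which proves the other two bounds. ∎

## 4. Fourier decay

From now on $|u|\le1/(4\rho)$. We write $O_*(a)$ for a quantity bounded in modulus by $Cae^{-cu^2}$ throughout this range. Polynomial factors in $u$ can be absorbed by decreasing $c$.

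**Lemma 5.** Let $P$ be a complex function of the replicas and the disorder which is a polynomial of degree at most $d$ in $\sigma^1$. Uniformly in the cavity site $j$ and in $s$,
$$\big\|\langle Pe^{iuX_1}\rangle_s\big\|_2\le C_d\,\nu_s(|P|^4)^{1/4}e^{-cu^2}.$$

*Proof.* If $\rho>1/8$, then $|u|\le2$ and the claim is trivial. So assume $\rho\le1/8$, which gives $t_j^2\le1/4$.

We use the Hubbard–Stratonovich decomposition into product measures, as in [BB]. Write the Hamiltonian of $\langle\cdot\rangle_s$ as $\frac12\sigma^TJ\sigma+b\cdot\sigma$, and let $A=J+\|J\|_{\rm op}I\succeq0$. With $\zeta$ an independent standard Gaussian vector, put
$$\omega=A^{1/2}\sigma^1+\zeta,\qquad y=b+A^{1/2}\omega.$$
Condition on the disorder, on $\omega$ and on the other replicas. The law of $\sigma^1$ is then proportional to $e^{y\cdot\sigma}$, so it is a product measure.

Let $\xi_\ell$ be the spin $\sigma^1_\ell$ standardized under this measure. The products $\prod_{\ell\in S}\xi_\ell$ form an orthonormal basis, and $P$ lies in the span of those with $|S|\le d$. The coefficients of $e^{iut_\ell\sigma^1_\ell}$ on $\xi_\ell$ and on $1$ have squared moduli
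$$p_\ell=\sin^2(ut_\ell)/\cosh^2y_\ell\qquad\text{and}\qquad1-p_\ell.$$
So the projection of $e^{iuX_1}$ onto that span has squared norm
$$\sum_{|S|\le d}\prod_{\ell\in S}p_\ell\prod_{\ell\notin S}(1-p_\ell)\le2^d\prod_\ell(1-p_\ell/2)\le2^de^{-\sum p_\ell/2}.$$
The Cauchy–Schwarz and Jensen inequalities now give
$$\mathbb E|\langle Pe^{iuX_1}\rangle_s|^2\le2^d\,\nu_s(|P|^4)^{1/2}\big(\mathbb Ee^{-\sum p_\ell}\big)^{1/2},$$
where the last expectation is over all the randomness. It remains to bound it by $Ce^{-cu^2}$.

Outside an event of probability $Ce^{-cN}$, we have $\|J\|_{\rm op}\le C$ and $|b|^2+|\zeta|^2\le CN$, and therefore $|y|^2\le CN$. So, for a large constant $K$, the set $\mathcal I=\{\ell\ne j:|y_\ell|\le K\}$ has at least $(N-1)/2$ elements except with probability $Ce^{-cN}$. By symmetry, given its size, $\mathcal I$ is a uniformly random subset of the sites other than $j$.

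For $\ell\in\mathcal I$ we have $p_\ell\ge a_\ell:=c'u^2t_\ell^2\,1_{|ut_\ell|\le1}$, where $c'=1/(2\cosh^2K)$. Also $a_\ell\in[0,1]$, and
$$\sum_{\ell\ne j}a_\ell\ge c'u^2\big(1-\tfrac14-|u|\rho\big)\ge c'u^2/2.$$
The expectation of a convex function of a sample sum can only increase when sampling without replacement is replaced by sampling with replacement [H2, Theorem 4]. Thus, for $k\ge(N-1)/2$,
$$\mathbb E\Big[e^{-\sum_{\ell\in\mathcal I}a_\ell}\,\Big|\,|\mathcal I|=k\Big]\le\Big(\frac1{N-1}\sum_{\ell\ne j}e^{-a_\ell}\Big)^k\le e^{-c'u^2/8}.$$
Finally $e^{-cN}\le e^{-cu^2}$, because $u^2\le N$ by (2). ∎

## 5. A cavity expansion that tracks parity

Regard $\Xi=(X_a,U_e,W_e)$ as a list of formal variables. Let $\mathcal H$ be the class of functions
$$f(\Xi)=P\big((iX_a),(iU_e),(W_e),u\big)\,e^{iu(X_1-X_3)},$$
where $P$ is a polynomial with **real** coefficients. The coefficients may depend on $N,t,j$. However, the coefficients, the degree and the number of replicas are always bounded by constants.

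We will repeatedly use two rules:

- Multiplication by $X_a$ or $U_e$, and differentiation in $X_a$ or $U_e$, exchange $\mathcal H$ and $i\mathcal H$.
- Multiplication by $W_e$ and differentiation in $W_e$ preserve each class.

Fix a site $j$. For $r\in[0,1]$, define
$$\Xi^r=\big(X_a^-+rt_j(\varepsilon_a-\mu_1),\ \ U_e^-+r\eta\varepsilon_e,\ \ W_e^-+r^2t_j^2(\varepsilon_e-q)\big).$$
Thus $\Xi^1=\Xi$, and $\Xi^0$ does not depend on site $j$. We abbreviate $f(\Xi)$ to $f$, and write $f^\circ$ for $f(\Xi)$ with only $X_1$ replaced by $X_1^-$.

Every function of $\varepsilon_1$ is affine in $\varepsilon_1$. So Lemmas 4 and 5 give, for $f\in\mathcal H\cup i\mathcal H$ and bounded $\varphi$,
$$\nu_s\big(\varphi(\varepsilon)f(\Xi^r)\big)=O_*(1).\tag{7}$$
The same holds if the $X_1$-argument is frozen at $X_1^-$.

Call $f$ **split** if it involves replicas $1$ and $2$ only through the variable $X_1$.

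**Lemma 6.** Let $f\in i\mathcal H$ involve only the first $n$ replicas.

(a) If $\varphi(\varepsilon_1,\dots,\varepsilon_n)$ is real and bounded, and $E_0\varphi=0$, then for some $\tilde f\in i\mathcal H$,
$$\nu(\varphi f)=t_j\sum_aE_0[\varphi\varepsilon_a]\,\nu(\partial_{X_a}f)+\eta\sum_eE_0[\varphi\varepsilon_e]\,\nu\big(\partial_{U_e}f+\beta^2w_e^nU_ef\big)+\delta_j^2\nu(\tilde f)+O_*(\delta_j^3).$$

(b) If $f$ is split, then for some $\tilde f\in i\mathcal H$,
$$\nu((\varepsilon_1-\varepsilon_2)f^\circ)=\beta^2\eta\sum_ew_e^nE_0[(\varepsilon_1-\varepsilon_2)\varepsilon_e]\,\nu(U_ef)+\eta\delta_j\nu(\tilde f)+O_*(\eta\delta_j^2).$$

*Proof.* Write $\delta=\delta_j$. We first allow any bounded real $\varphi$ and any $f\in\mathcal C$, where $\mathcal C$ is $\mathcal H$ or $i\mathcal H$. Consider
$$\Phi(r)=\nu_{rs}\big(\varphi f(\Xi^r)\big).$$
By (3), the chain rule and (7), we have $\Phi^{(l)}(r)=O_*(\delta^l)$ for $l\le3$.

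Each term of $\Phi^{(l)}(0)$ arises from $f$ by operations of two kinds:

- applying $t_j\partial_{X_a}$ or $\eta\partial_{U_e}$, or multiplying by $\eta U_e$, each of which uses one $r$-derivative;
- applying $t_j^2\partial_{W_e}$, which uses two.

Each term also carries a real function of $\varepsilon$, which (4) replaces by a real constant. Taylor's formula therefore gives, for $k\le2$,
$$\nu_s(\varphi f)=\sum_{l\le k}\delta^l\,\nu_0\big(f_l(\Xi^0)\big)+O_*(\delta^{k+1}),\qquad f_l\in i^l\mathcal C.\tag{8}$$
Here $f_0=E_0[\varphi]f$ and
$$\delta f_1=t_j\sum_aE_0[\varphi(\varepsilon_a-\mu_1)]\,\partial_{X_a}f+\eta\sum_eE_0[\varphi\varepsilon_e]\big(\partial_{U_e}f+s\beta^2w_e^nU_ef\big).$$
Freezing the $X_1$-argument gives the same expansion for $\nu_s(\varphi f^\circ)$, with the $X_1$-derivatives omitted.

Take $\varphi=1$ and $s=1$ in (8), first with $k=1$ and then with $k=0$ for the correction term. This gives
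$$\nu_0(f(\Xi^0))=\nu(f)+\delta\,\nu(\hat f)+O_*(\delta^2),\qquad\hat f\in i\mathcal C.\tag{9}$$

For (a), use (8) with $s=1$ and $k=2$. Then $f_0=0$, $f_1\in\mathcal H$ and $f_2\in i\mathcal H$. Apply (9) to $f_1$ and $f_2$.

For (b), note that $f^\circ$ depends on neither $\varepsilon_1$ nor $\varepsilon_2$. Hence $\nu_0((\varepsilon_1-\varepsilon_2)f^\circ)=0$ exactly. By (3), the left side of (b) equals
$$\beta^2\eta\sum_ew_e^n\int_0^1\Big[\nu_s\big((\varepsilon_1-\varepsilon_2)\varepsilon_e(U_ef)^\circ\big)-\eta\,\nu_s\big((\varepsilon_1-\varepsilon_2)f^\circ\big)\Big]ds.$$
Since $U_ef\in\mathcal H$, applying (8) with $k=1$ and then (9) to the first term gives the stated form. The second term in the bracket is $O_*(\eta\delta)$, by (8) with $k=0$. ∎

We write $A\approx A'$ if
$$A-A'=\eta\,\nu(\tilde f)+O_*(\eta\rho)\quad\text{for some }\tilde f\in i\mathcal H.$$
This relation is preserved by bounded real linear combinations. It implies $A-A'=O_*(\eta)$.

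Let $f\in i\mathcal H$ involve $n$ replicas, and put $x_e=\nu(U_ef)$, so that $x\in\mathcal A_n$. Apply Lemma 6(a) with $\varphi=\varepsilon_e-q$, enlarging the number of replicas if necessary. Multiply by $\eta$ and sum over $j$. By (2),
$$x_e\approx(\mathsf Lx)_e+b_e,\tag{10}$$
where
$$b_e=\tau\sum_aE_0[(\varepsilon_e-q)\varepsilon_a]\,\nu(\partial_{X_a}f)+\sum_{e'}c(e,e')\,\nu(\partial_{U_{e'}}f).$$

**Lemma 7.** If $f\in\mathcal H$, then $\operatorname{Im}\nu(f)=O_*(\rho)$. Consequently,
$$A\approx A'\quad\Longrightarrow\quad\operatorname{Re}(A-A')=O_*(\rho^2).\tag{11}$$

*Proof.* We induct on the degree in $\Xi$, for all numbers of replicas at once. In degree zero the imaginary part vanishes, because
$$\nu(e^{iu(X_1-X_3)})=\mathbb E|\langle e^{iuX}\rangle|^2.$$
A monomial of positive degree has one of the following three forms, with $f$ of smaller degree.

*The form $U_ef$ with $f\in i\mathcal H$.* The derivatives appearing in $b_e$ belong to $\mathcal H$ and have degree at most that of $f$. By induction, $\operatorname{Im}b=O_*(\rho)$. Since $\mathsf L$ is real, (10) and Lemma 3 give $\operatorname{Im}\nu(U_ef)=O_*(\rho)$ for every $e$.

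*The form $X_af$ with $f\in i\mathcal H$.* Apply Lemma 6(a) with $\varphi=\varepsilon_a-\mu_1$, multiply by $t_j$ and sum. Up to an error $O_*(\sum|t_j|\delta_j^2)=O_*(\rho)$, this expresses $\nu(X_af)$ as a bounded real combination of the quantities $\nu(\partial_{X_b}f)$, $\nu(\partial_{U_e}f)$ and $\nu(U_ef)$. All of these have been treated.

*The form $W_ef$ with $f\in\mathcal H$.* By (8) with $k=0$,
$$\nu(W_ef)=\sum_jt_j^2\,O_*(\delta_j)=O_*(\rho).$$

This proves the first claim. Then (11) follows because $\eta\le\rho$. ∎

## 6. The quenched Stein identity

**Proposition 8.** Fix an integer $k\ge0$ and let $\chi(x)=(ix)^ke^{iux}$. Put
$$D=\operatorname{Cov}(X,\chi(X))-V\langle\chi'(X)\rangle,$$
where the covariance is bilinear. Then $\|D\|_2=O_*(\rho)$.

*Proof.*

**Step 1: split functions.** Let $f\in i\mathcal H$ be split and involve $n\ge3$ replicas. Put $x_e=\nu(U_ef)$, and set $d_a=x_{1a}-x_{2a}$ for $a\ge3$. Then
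$$Y_1-Y_2=\sum_{a=3}^nd_a-nd_{n+1}.\tag{12}$$

Subtract equation (10) for $\{2,a\}$ from equation (10) for $\{1,a\}$. In $b_{1a}-b_{2a}$, the symmetry between $\varepsilon_1$ and $\varepsilon_2$ kills every term except the $X_1$-derivative. The coefficient of that term is $\tau E_0[(\varepsilon_1-\varepsilon_2)\varepsilon_a\varepsilon_1]=\tau\kappa$. By (6),
$$(1-\alpha)d_a\approx\beta^2c_1(Y_1-Y_2)+\tau\kappa\,\nu(\partial_{X_1}f).$$
The right side does not depend on $a$, and the coefficients in (12) sum to $-2$. Therefore
$$d_3-d_4=O_*(\eta),\qquad\Lambda(Y_1-Y_2)\approx-2\tau\kappa\,\nu(\partial_{X_1}f).\tag{13}$$

We have $E_0[(\varepsilon_1-\varepsilon_2)\varepsilon_e]=\kappa(1_{1\in e}-1_{2\in e})$. So the main term in Lemma 6(b) is $\beta^2\eta\kappa(Y_1-Y_2)$. Multiply Lemma 6(b) by $t_j$, sum over $j$, and use (2) and (13):
$$\sum_jt_j\,\nu((\varepsilon_1-\varepsilon_2)f^\circ)\approx-\gamma\tau^2\,\nu(\partial_{X_1}f).\tag{14}$$
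In the $j$th summand, $\varepsilon$ and $f^\circ$ refer to site $j$.

**Step 2: a single spin.** We claim that
$$\|\operatorname{Cov}(\sigma_j,\chi(X))\|_2=O_*(\delta_j).\tag{15}$$
Let $\varphi=(\varepsilon_1-\varepsilon_2)(\varepsilon_3-\varepsilon_4)$ and $f=i\chi(X_1)\overline{\chi(X_3)}$. The function $f$ is split and lies in $i\mathcal H$. The square of the norm in (15) is $|\nu(\varphi f)|$.

All the coefficients $E_0[\varphi\varepsilon_a]$ vanish. The coefficient $\beta^2E_0[\varphi\varepsilon_e]$ equals $\alpha$ for $e=13,24$, equals $-\alpha$ for $e=14,23$, and vanishes otherwise. Lemma 6(a) and (13) give
$$\nu(\varphi f)=\alpha\eta(d_3-d_4)+O_*(\delta_j^2)=O_*(\delta_j^2).$$
This proves (15). By linearity, (15) also holds for $\chi'$.

**Step 3: removing the diagonal terms.** Let $T_j=\operatorname{Cov}(\sigma_j,\chi(X^-))$, where $X^-$ omits site $j$. Taylor's formula gives
$$\chi(X^-)=\chi(X)-t_j(\sigma_j-\mu_1)\chi'(X)+t_j^2(\sigma_j-\mu_1)^2\int_0^1r\,\chi''\big(X^-+rt_j(\sigma_j-\mu_1)\big)\,dr.$$
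Multiply by $\sigma_j-m_j$, take the Gibbs average, and use the identity
$$(\sigma_j-m_j)(\sigma_j-\mu_1)=1-m_j^2-(m_j+\mu_1)(\sigma_j-m_j).$$
Lemmas 4 and 5 bound the integral term, and (15) bounds the term containing $\operatorname{Cov}(\sigma_j,\chi'(X))$. We obtain
$$\big\|T_j-\operatorname{Cov}(\sigma_j,\chi(X))+t_j(1-m_j^2)\langle\chi'(X)\rangle\big\|_2=O_*(\delta_j^2).$$
Define $D'=\sum_jt_jT_j+\gamma\tau^2\langle\chi'(X)\rangle$. Multiplying by $t_j$ and summing gives
$$\|D-D'\|_2=O_*(\rho).\tag{16}$$

**Step 4: testing against $\overline D$.** Take
$$f=\chi(X_1)\Big[(X_3-X_4)\overline{\chi(X_3)}-(v-W_{56})\overline{\chi'(X_3)}\Big].$$
This function is split and lies in $i\mathcal H$. The Gibbs average of the bracket is $\overline D$. By independence of the replicas,
$$\nu((\varepsilon_1-\varepsilon_2)f^\circ)=\mathbb E[T_j\overline D],\qquad\nu(\partial_{X_1}f)=\mathbb E\big[\langle\chi'(X)\rangle\overline D\big].$$
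So (14) says exactly that $\mathbb E[D'\overline D]\approx0$. By (11) and (16),
$$\|D\|_2^2=\operatorname{Re}\mathbb E[D'\overline D]+\operatorname{Re}\mathbb E[(D-D')\overline D]\le O_*(\rho^2)+O_*(\rho)\|D\|_2.$$
The proposition follows. ∎

## 7. Proof of Theorem 1

**Part (b).** Proposition 8 with $k=1$ and $u=0$ gives the first bound. The second follows from $V-v=-\langle W_{12}\rangle$ and Lemma 4.

**Part (a).** Let $\Omega=\{V\ge v/2,\ B^2\ge v/4\}$. By (1), Lemma 4 and part (b),
$$\mathbb P(\Omega^c)\le C\,\mathbb E|V-v|^3+C\,\mathbb E|B^2-V|^2\le C\rho^2.\tag{17}$$

We follow Tikhomirov's differential equation method [Ti]. Let $\psi(u)=\langle e^{iu(X-\langle X\rangle)}\rangle$, and let $D(u)$ be the quantity in Proposition 8 for $k=0$. Then
$$\psi'(u)=-uV\psi(u)+ie^{-iu\langle X\rangle}D(u),\qquad\psi(0)=1.$$
Solve this equation and apply Minkowski's inequality. For $0\le u\le1/(4\rho)$,
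$$\big\|1_\Omega\big(\psi(u)-e^{-Vu^2/2}\big)\big\|_2\le C\rho\int_0^ue^{-v(u^2-w^2)/4-cw^2}\,dw\le C\rho\,ue^{-c'u^2}.$$

On $\Omega$, the Kolmogorov distance between $N(0,V)$ and $N(0,B^2)$ is at most $C|B^2-V|$. So Esseen's smoothing inequality gives, on $\Omega$,
$$\Delta_N(t)\le C\int_0^{1/(4\rho)}\frac{|\psi(u)-e^{-Vu^2/2}|}{u}\,du+C\rho+C|B^2-V|.$$
Hence $\|1_\Omega\Delta_N(t)\|_2\le C\rho$. Together with (17), this proves (a).

**Part (c).** Let $M_k=\langle(X-\langle X\rangle)^k\rangle$. For $k\ge1$, the binomial formula gives
$$M_{k+1}-kVM_{k-1}=\sum_{l=1}^k\binom kl(-\langle X\rangle)^{k-l}\Big[\operatorname{Cov}(X,X^l)-lV\langle X^{l-1}\rangle\Big].$$
Each bracket is $O(\rho)$ in $L^2$, by Proposition 8 at $u=0$. All moments of $X$ under $\nu$ are bounded. Hölder's inequality, part (b) and induction on $k$ therefore give
$$\|M_k-B^k\,\mathbb Ez^k\|_p\le C\rho\qquad\text{for all }p<2.$$
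The average $\langle\prod_lS_l^{k_l}\rangle$ is a fixed polynomial in the centered moments of $X$. Replacing these by the moments of $N(0,B^2)$ turns it into $(2B^2)^{k/2}\prod_l\mathbb Ez^{k_l}$. Since $\langle S_1^2\rangle=2B^2$, one more application of Hölder's inequality proves (c). ∎

## 8. Proof of Theorem 2

Let $\Gamma$ be the covariance matrix of $\sigma$ under $G$. If $h>0$, let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$. If $h=0$, let $\Pi=I$. In both cases $\Pi t=t$.

The law of $G$ is invariant under permutations of the sites. When $h=0$, it is also invariant under sign changes of individual coordinates. Hence $\Pi(\mathbb E\Gamma)\Pi$ is a multiple of $\Pi$, and
$$\mathbb EB^2=\mathbb E\operatorname{tr}(\Pi\Gamma)/\operatorname{rank}\Pi\le2.\tag{18}$$

Let $O$ be a uniformly random permutation matrix, with independent random signs when $h=0$. For fixed $K$, uniformly over $a\in[-K,K]^N$,
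$$\mathbb E_Oe^{i(Ot)\cdot a}=e^{-|\Pi a|^2/2N}+o(1).$$
To see this for $h>0$, pass to a subsequence along which $|\Pi a|^2/N$ converges. The variable $(Ot)\cdot a$ is centered with variance $|\Pi a|^2/(N-1)$, which settles the case of a zero limit. If the limit is positive, this variable is asymptotically normal by the combinatorial central limit theorem [H1], since $a$ is bounded and $\max|t_j|\to0$.

For $h=0$, averaging over the signs gives $\exp(-\frac12\sum_jt_{\pi(j)}^2a_j^2)+o(1)$, where $\pi$ is a uniform permutation. The sum has mean $|a|^2/N$ and variance $O(\sum t_j^4)=o(1)$.

By invariance, we conclude that whenever $a$ is a fixed linear combination of replicas and of $m=\langle\sigma\rangle$,
$$\nu(e^{it\cdot a})=\nu\big(e^{-|\Pi a|^2/2N}\big)+o(1).\tag{19}$$
As before, let $\psi(u)=\langle e^{iu(X-\langle X\rangle)}\rangle$.

### The case $\alpha\le1$

By (F3), each of $R_{12}$, $m\cdot\sigma/N$ and $|m|^2/N$ tends to $q$ in probability. Therefore
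$$N^{-2}\operatorname{tr}\Gamma^2=\Big\langle\big((\sigma^1-m)\cdot(\sigma^2-m)/N\big)^2\Big\rangle\to0.$$
In particular $\|\Gamma\|_{\rm op}/N\to0$, and so $\mathbf 1\cdot(\sigma-m)/N\to0$ in probability. It follows that
$$|\Pi(\sigma-m)|^2/N\to1-q,\qquad|\Pi(\sigma^1-\sigma^2)|^2/N\to2(1-q).$$
Now (19) gives
$$\mathbb E\psi(u)\to e^{-(1-q)u^2/2},\qquad\mathbb E|\psi(u)|^2\to e^{-(1-q)u^2}.$$
Thus $\psi(u)\to e^{-(1-q)u^2/2}$ in $L^2$ for each $u$. So the quenched law of $X-\langle X\rangle$ converges weakly in probability to $N(0,1-q)$.

By lower semicontinuity of the second moment, $(1-q-B^2)_+\to0$ in probability. By (18), $\mathbb EB^2\to1-q$. Hence $B^2\to1-q$ in $L^1$, and $\mathbb E\Delta_N(t)\to0$.

### The case $\alpha>1$

Suppose that the Kolmogorov distance from the quenched law of $X$ to the Gaussian family tends to zero in probability. We derive a contradiction in three steps.

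**Step 1: $\|\Pi\Gamma\Pi\|_{\rm op}/N\to0$ in probability.** By (18), the laws of $X-\langle X\rangle$ are tight in probability. So Kolmogorov closeness to a Gaussian implies closeness of the characteristic functions at each fixed argument. It follows that, for each $u$ and each integer $k\ge1$,
$$|\psi(u)|^2-|\psi(u/\sqrt k)|^{2k}\to0\quad\text{in probability},$$
because this difference vanishes for every Gaussian law. Put
$$A_k=\frac1{kN}\Big|\Pi\sum_{l\le k}(\sigma^{2l-1}-\sigma^{2l})\Big|^2\in[0,4k].$$
By (19), $\nu(e^{-\lambda A_k})-\nu(e^{-\lambda A_1})\to0$ for every $\lambda\ge0$. By the Stone–Weierstrass theorem, the same holds for every continuous test function. Since $A_1\le4$,
$$\nu(A_k\ge5)\to0\qquad\text{for every fixed }k.\tag{20}$$

On the event $\|\Pi\Gamma\Pi\|_{\rm op}\ge\epsilon N$, let $w$ be a unit top eigenvector of $\Pi\Gamma\Pi$. Under the Gibbs measure, the variables $w\cdot(\sigma^{2l-1}-\sigma^{2l})/\sqrt N$ are independent, symmetric and bounded by $2$. Their variance is at least $2\epsilon$. So each is at least $\sqrt\epsilon$ with probability at least $\epsilon/8$, and
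$$\langle1_{A_k\ge k\epsilon}\rangle\ge(\epsilon/8)^k.$$
Choose $k\ge5/\epsilon$. By (20), the event has probability tending to zero.

**Step 2: $\mathbb E\operatorname{Var}R_{12}\to0$.** The limit $F$ is convex in $h$. By (F2), $F-h^2/2$ is an infimum of concave functions, hence concave. So $F$ is differentiable in $h$.

Apply Chernoff's inequality with
$$\big\langle e^{\pm x\sum_j\sigma_j}\big\rangle=Z_N(h\pm x)/Z_N(h)$$
for small fixed $x>0$. This shows that $N^{-1}\sum_j\sigma_j\to\partial_hF$ in $\nu$-probability. Hence $\mathbf 1^T\Gamma\mathbf 1/N^2\to0$ in probability.

Since $\Gamma\succeq0$, we have $\|\Gamma\|_{\rm op}\le\|\Pi\Gamma\Pi\|_{\rm op}+\mathbf 1^T\Gamma\mathbf 1/N$. Together with Step 1, this gives
$$\operatorname{Var}R_{12}=N^{-2}\big(\operatorname{tr}\Gamma^2+2m^T\Gamma m\big)\le3\|\Gamma\|_{\rm op}/N\to0$$
in probability. The convergence also holds in mean, by boundedness.

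**Step 3: the free energy.** The principle that a self-averaging overlap forces the replica-symmetric formula is due to Pastur and Shcherbina [PS]. We prove the version we need using the cavity increment of [ASS].

Let $\langle\cdot\rangle'$ be the $N$-spin Gibbs average with $\beta/\sqrt N$ replaced by $\beta/\sqrt{N+1}$. Then
$$\mathbb E\log Z_{N+1}-\mathbb E\log Z_N=\mathbb E\log\big\langle2\cosh(h+\zeta(\sigma))\big\rangle'-\mathbb E\log\big\langle e^{y(\sigma)}\big\rangle'.$$
Here $\zeta$ and $y$ are centered Gaussian fields, independent of $\langle\cdot\rangle'$, with covariances $\beta^2R_{12}+O(1/N)$ and $\beta^2R_{12}^2/2+O(1/N)$ respectively. Tilting $\langle\cdot\rangle'$ by $e^y$ produces a measure with the law of $G$.

Tilting by an independent Gaussian field of bounded covariance changes the expected average of a nonnegative function of finitely many replicas by at most a constant factor, in either direction. This follows from Gaussian integration by parts and Gronwall's inequality. Applying it to $(R_{12}-R_{34})^2$ and using Step 2, we get
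$$\mathbb E\langle|R_{12}-Q|\rangle'\to0,\qquad Q:=\langle R_{12}\rangle'.$$
Applying it conditionally on $\langle\cdot\rangle'$ shows that $|R_{12}-Q|$ also has mean $o(1)$, uniformly along the two interpolations below.

Interpolating with $\sqrt s\,y$ gives
$$\mathbb E\log\langle e^y\rangle'=\tfrac{\beta^2}4(1-\mathbb EQ^2)+o(1).$$
For the other term, write $2\cosh x=\sum_{\varepsilon=\pm1}e^{\varepsilon x}$ and interpolate with $\sqrt s\,\zeta(\sigma)+\beta\sqrt{(1-s)Q}\,z$. Up to $O(1/N)$, the derivative in $s$ is the mean of
$$\tfrac{\beta^2}2\big[1-Q-\varepsilon_1\varepsilon_2(R_{12}-Q)\big].$$
Combining the two computations,
$$\mathbb E\log Z_{N+1}-\mathbb E\log Z_N=\mathbb E\mathcal P(Q)+o(1).$$

Averaging over $N$ gives $F\ge\min\mathcal P$. For $h>0$, this contradicts (F2).

For $h=0$, spin-flip symmetry gives $Q=0$, so $F=\mathcal P(0)$. But $\beta>1$, and therefore
$$\mathcal P'(x)=\tfrac{\beta^2}2\big(x-\mathbb E\tanh^2(\beta\sqrt xz)\big)<0$$
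for small $x>0$. This contradicts $F\le\min\mathcal P$. ∎
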